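# Exact level crossings and tunnel splitting in quantum period tripling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Kerr oscillator driven near three times its eigenfrequency, in the rotating wave approximation. We prove that its levels cross if and only if one combination of the detuning and the drive power is a nonnegative integer $n$. Then exactly $\lfloor n/3\rfloor+1$ pairs cross at once, at algebraically determined energies, and period tripling persists indefinitely. Three levels never meet. All levels obey a single exact quantization condition. We also obtain the tunnel splitting of every low-lying triplet in closed form, with proved error bounds, and show that its phase has no power-law corrections.

---

A periodically driven system breaks time-translation symmetry when it responds at a multiple of the driving period. In an isolated oscillator this response is normally cut off by tunneling between vibrational states of different phases. It lasts indefinitely only where tunnel-split levels cross. For period doubling the crossings are well understood. They result from interference under the barrier [1], and they occur for several pairs of levels at once when the scaled detuning is an even integer [2].

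The corresponding problem for period tripling was posed by Zhang, Gosner, Girvin, Ankerhold, and Dykman [3]. Their WKB analysis showed that the splitting of the lowest triplet is exponentially small and oscillates with the parameters. The exponent and the phase were expressed through integrals, and the crossings were located approximately. Tunneling in excited states was later treated semiclassically together with dissipation [4].

Two recent papers come closest to ours. Bruno *et al.* [5] factorized the Hamiltonian on one parabola in the parameter plane and found an exactly degenerate ground-state doublet there. Vijaywargia, Batista, and Santos [6] observed numerically that crossings occur at integer values of the parameter called $\nu$ below, and that the tunneling phase is nearly linear in $\nu$. They also announced a separate study of the crossings. To our knowledge, neither observation has been proved.

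Here we determine all crossings and the order of all levels, for any drive and detuning. We then derive an exact counterpart of the splitting formula of Ref. [3] and evaluate it in the semiclassical limit. The proofs are in the Supplemental Material.

In the rotating wave approximation (RWA), and in units of the Kerr coefficient, the Hamiltonian is

$$H=a^{\dagger2}a^2-\Delta\,a^\dagger a-G(a^3+a^{\dagger3}),\qquad G>0 .\tag{1}$$

We set $\nu=\Delta+G^2$. The scaled Hamiltonian of Ref. [3], with Planck constant $\lambda$ and drive amplitude $f$, is $\hat g=\lambda^2H+(1-\lambda)^2/4$, where

$$\Delta=\frac1\lambda-2,\qquad G^2=\frac{2f^2}{9\lambda},\qquad \nu=\frac{1+2f^2/9}{\lambda}-2 .$$

The photon number modulo 3 is conserved and labels three sectors $k=0,1,2$. We denote the levels in sector $k$ by $E^{(k)}_0<E^{(k)}_1<\dots$ and the eigenstates by $|j,k\rangle$. The quasienergies contain an additional term $k\hbar\omega_F/3$, where $\omega_F$ is the driving frequency. A superposition of degenerate states from different sectors is therefore a period-3 Floquet state. Throughout, $(k,k',l)$ is a permutation of $(0,1,2)$.

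Our first result is the complete crossing rule.

**(i)** *If $\nu$ is not a nonnegative integer, no level is degenerate. The labels $k$, listed by increasing energy, are the residues modulo 3 of the integers $m\ge0$, listed by increasing $|m-(\nu+1)/2|$.*

*If $\nu=n\in\{0,1,2,\dots\}$, choose $l\equiv-n-1\pmod 3$ and let $N=\lfloor n/3\rfloor+1$. Then $E_j^{(k)}=E_j^{(k')}$ for $j=0,\dots,N-1$, and there are no other degeneracies. These $N$ energies are the eigenvalues of the symmetric tridiagonal matrix*

$$\begin{aligned}L_{ii}&=(3i+k)(3i+k-1-\Delta)-G^2(6i+3+k-l),\\ L_{i,i+1}&=3G\sqrt{(i+1)(N-1-i)(3i+3+k-l)},\end{aligned}\tag{2}$$

*with indices running from $0$ to $N-1$.*

For $n=0$ this gives the doublet $E=-G^2$ of Ref. [5]. For $n=1$ and $n=2$ it gives $-2G^2$ and $-2-3G^2$. For $n=3$ there are two doublets,

$$E=-\tfrac12(3+5G^2)\pm\tfrac32\sqrt{1+6G^2+G^4}.$$

In the variables of Ref. [3], the crossings lie exactly at $f^2=\tfrac92[(n+2)\lambda-1]$.

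Our second result identifies the exact origin of the oscillations of the splitting.

**(ii)** *There is an entire function $T(E)$, which depends on $\Delta$ and $G$ but not on $k$, such that all levels satisfy*

$$T\big(E_j^{(k)}\big)=\cos\Phi_k,\qquad \Phi_k=\frac{\pi(\nu+1)}3-\frac{2\pi k}3 .\tag{3}$$

The function $T$ is the normalized trace of the monodromy matrix of a second-order differential equation, Eq. (S3). It plays the role of the Hill discriminant in band theory. We do not claim that every root of Eq. (3) is a level.

To describe the semiclassical limit, define

$$\sigma=\frac{\nu+2}{G^2},\qquad \Omega=(1+8\sigma)^{1/4},\qquad R=\frac{\Omega^2+3}4,\qquad \omega=3G^2R\,\Omega .$$

The three wells lie at $|a|=GR$, and $\omega$ is the frequency of small vibrations in a well. The splitting is governed by

$$S=\frac{G^2R\Omega}{3}+(\nu+2)\ln\frac{\Omega+1}{\Omega-1},\qquad \Lambda=\frac{G^2R^2\Omega^5}{3(R-1)^3},$$

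$$A_j=\sqrt{\frac2\pi}\;\omega\,\frac{\Lambda^{j+1/2}}{j!}\,e^{-S}.\tag{4}$$

**(iii)** *Fix $j$, and let $G\to\infty$ with $\sigma$ in a compact subset of $(0,\infty)$. For $k<k'$,*

$$E_j^{(k')}-E_j^{(k)}=(-1)^j\sqrt3\,A_j\,\sin\frac{\pi(\nu+1+l)}{3}\;\big[1+O(G^{-2})\big].\tag{5}$$

*The relative error is uniform, including near the zeros of the sine. Moreover, if $\bar E_j$ is the mean energy of the triplet, then for any $\eta>0$*

$$E_j^{(k)}-\bar E_j=(-1)^{j+1}\tilde A_j\big[\cos\Phi_k+O(e^{-(1-\eta)S})\big],\tag{6}$$

*where $\tilde A_j=A_j[1+O(G^{-2})]$ does not depend on $k$.*

The limit $\lambda\to0$ at fixed $f$ studied in Ref. [3] corresponds to $\sigma=1+9/(2f^2)$, so it is covered for every $f>0$. The range $\sigma<1$ adds the opposite sign of the detuning, up to the point where the three wells cease to be the global minima. As a check, for $\sigma\gg1$ the oscillator reduces to a pendulum. In that limit $\Lambda\approx4S$, and $2A_j$ becomes the known width of the $j$th Mathieu band [7].

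These results settle how long period tripling can last. For $\nu=n$, every superposition within a doublet is stationary in the rotating frame. In the lowest doublet both eigenvectors have positive Fock amplitudes, so $a$ has a nonzero matrix element between them. Their equal-weight superposition therefore oscillates at $\omega_F/3$ forever. Its amplitude $|\langle a\rangle|$ approaches $GR/2$ in the semiclassical limit. For every other $\nu$, all stationary states have $\langle a\rangle=0$.

A state confined to one well, $3^{-1/2}\sum_k|j,k\rangle$, cannot be protected by tuning. By Eq. (6), the width of the triplet stays between $\tfrac32A_j$ and $\sqrt3A_j$ to leading order. At the time equal to $\pi$ divided by this width, two terms of the survival amplitude cancel, and the survival probability is $1/9$. The lifetime of such a state is thus of order $A_j^{-1}$ for all $\nu$.

Equation (6) also derives, in the limit stated in (iii), the regularities seen numerically in Ref. [6]. The interwell hopping amplitude alternates in sign with $j$. The phase accumulated around the three wells is $\pi(\nu+j)$ modulo $2\pi$, and the triplets are equally spaced at half-integer $\nu$. The last two statements hold with exponentially small errors.

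The crossing argument extends to a four-photon drive, with $a^3+a^{\dagger3}$ replaced by $a^4+a^{\dagger4}$ and $0<G<1/2$. Sectors $k\ne k'$, now defined modulo 4, share a level if and only if

$$\rho_4=\frac14\Big[\frac{\Delta+2}{\sqrt{1-4G^2}}+3-k-k'\Big]\tag{7}$$

is a positive integer. They then share exactly $\rho_4$ levels.

Several of our tools have precedents. Degeneracies of asymmetric Rabi models have been characterized through Heun equations [8], and integral transformations of Heun equations are known to preserve monodromy traces [9]. Our WKB error estimates follow Olver [10]. Oscillatory three-well splitting has been proved for a different system, a magnetic Schrödinger operator [11].

In conclusion, the tunneling phase of a period-tripling oscillator is an exact linear function of the detuning and the drive power. It fixes all crossings and makes the symmetry breaking permanent on a countable family of parabolas. These statements concern the RWA Hamiltonian without dissipation. Results (i) and (ii) hold for all levels, whereas (iii) does not cover levels near the top of the barrier.

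---

# Supplemental Material

## I. The Heun equation for a pair of symmetry sectors

The drive is infinitesimally bounded relative to $(a^\dagger a)^2$. Hence $H$ is self-adjoint, its spectrum is discrete, and its ordered eigenvalues are continuous in $\Delta$ and $G\ge0$ [12].

For a state $\sum_mc_ma^{\dagger m}|0\rangle$, the eigenvalue equation is

$$G(m+1)(m+2)(m+3)c_{m+3}+Gc_{m-3}=[m(m-1-\Delta)-E]c_m ,\tag{S1}$$

with $c_m=0$ for $m<0$. The first coefficient in a sector determines all the others, so the levels within a sector are simple for $G>0$.

Fix $l$, and introduce

$$(\kappa,\kappa',\ell)=\tfrac13(k,k',l),\qquad \mu=\frac{G^2}3,\qquad d=\frac{1+\Delta}3,\qquad \epsilon=\frac E9 .$$

Note that $\kappa+\kappa'+\ell=1$. In the sectors $k$ and $k'$, put $t=m/3$ and $c_m=(3G)^{-t}y_t/\Gamma(t+1-\ell)$. The Gamma function has no poles in these sectors. It absorbs one of the three factors in Eq. (S1), leaving

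$$(t+1-\kappa)(t+1-\kappa')y_{t+1}+\mu(t-\ell)y_{t-1}=(t^2-dt-\epsilon)y_t .\tag{S2}$$

The generating function $y(x)=\sum_ty_tx^t$ therefore obeys a confluent Heun equation,

$$x(1-x)y''+[\ell+(d-1)x+\mu x^2]y'+\Big[\frac{\kappa\kappa'}x+\mu(1-\ell)x+\epsilon\Big]y=0 .\tag{S3}$$

Its finite singular points are $x=0$, with exponents $\kappa$ and $\kappa'$, and $x=1$, with exponents $0$ and

$$\rho=\ell+d+\mu=\frac{\nu+1+l}{3}.$$

The two sectors correspond to the two Frobenius solutions at $x=0$ of this one equation.

We now show that *$E$ is a level in sector $k$ if and only if the solution $y=x^\kappa v(x)$, with $v(0)=1$, is analytic at $x=1$.*

We use Poincaré's theorem [13]. It applies to a three-term recurrence whose coefficients converge, with limiting characteristic roots of distinct moduli. It states that $y_{t+1}/y_t$ tends to one of these roots for any solution that does not terminate. In Eq. (S2) the roots are $1$ and $0$, and nonzero solutions do not terminate because $t\neq\ell$.

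By Stirling's formula, $m!|c_m|^2$ equals $\Gamma(t+1)\mu^{-t}|y_t|^2$ up to a factor of power-law size. There are two cases.

- If the ratio tends to $1$, the state is not normalizable. The series $v$ has radius of convergence $1$, so it is singular at $x=1$.
- If the ratio tends to $0$, Eq. (S2) gives $y_t/y_{t-1}\sim\mu/t$. The Fock amplitudes then decay faster than exponentially, and $v$ is entire.

This proves the criterion.

## II. Crossing and ordering of the levels

### A. Positions and number of the crossings

By Sec. I, the sectors $k$ and $k'$ share a level exactly when *all* solutions of Eq. (S3) are analytic at $x=1$. A two-dimensional space of analytic solutions contains two different orders of vanishing, and both must be exponents. Hence $\rho$ must be a positive integer $N$.

This means that $\nu=n\ge0$ is an integer, $l\equiv-n-1\pmod3$, and $N=\lfloor n/3\rfloor+1$. Only one $l$ satisfies this condition, so three levels cannot coincide.

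Conversely, let $\rho=N$. The solution with exponent $N$ is always analytic. For a second solution, insert $y=x^\kappa\sum_iu_i(x-1)^i$ into Eq. (S3):

$$\begin{aligned}&(i+1)(N-1-i)u_{i+1}+\mu(i+\kappa-\ell)u_{i-1}\\&\qquad=\big[(i+\kappa)^2-d(i+\kappa)-\mu(2i+1+\kappa-\ell)-\epsilon\big]u_i .\end{aligned}\tag{S4}$$

The coefficient of $u_N$ vanishes at $i=N-1$. A solution with $u_0\ne0$ therefore exists if and only if the first $N$ equations, which involve only $u_0,\dots,u_{N-1}$, have a nonzero solution. The series then converges by Frobenius theory.

These equations form a tridiagonal eigenvalue problem for $\epsilon$. The products of opposite off-diagonal elements are

$$\mu(i+1)(N-1-i)(i+1+\kappa-\ell)>0,\qquad 0\le i\le N-2 .$$

The matrix is thus similar to a real symmetric one, namely $L/9$ with $L$ given by Eq. (2). Its off-diagonal elements are nonzero, so it has $N$ distinct eigenvalues. There are exactly $N$ doublets.

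### B. Order of the levels

Follow an eigenvalue of $L$ along the parabola $\nu=n$. It is continuous in $G$, and the levels of sector $k$ are simple, so its index $j$ in that sector stays constant.

As $G\to0$, the eigenvalues of $L$ tend to $m(m-1-n)$ with $m=k,k+3,\dots,n+1-k'$. These values are nonpositive. All other $m$ in the sector exceed $n+1$ and give positive energies. The doublets are therefore the $N$ lowest levels of sector $k$ and, by the same argument, of sector $k'$.

The regions $\nu<0$ and $n<\nu<n+1$ of the half-plane $G\ge0$ are connected and contain no degeneracies. Within each region the order of the levels is therefore the same as at $G=0$. There the energies are $[m-(\nu+1)/2]^2$ plus a constant. This completes the proof of (i).

## III. The exact quantization condition

Let $\mathcal M_l(E)$ be the monodromy matrix of Eq. (S3) along a counterclockwise circle $|x|>1$. It is entire in $E$. The Wronskian is proportional to $x^{-\ell}(x-1)^{\rho-1}e^{\mu x}$, so

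$$\det\mathcal M_l=e^{2\pi i(\nu+1)/3}$$

for every $l$. Define

$$T_l(E)=\tfrac12e^{-i\pi(\nu+1)/3}\,\mathrm{tr}\,\mathcal M_l(E).$$

At a level of a sector $k\ne l$, the solution $x^\kappa v$ with entire $v$ is an eigenvector of $\mathcal M_l$ with eigenvalue $e^{2\pi ik/3}$. The determinant fixes the other eigenvalue, and we obtain $T_l=\cos\Phi_k$.

It remains to show that $T_l$ does not depend on $l$. For $k<k'$ one has

$$\cos\Phi_k-\cos\Phi_{k'}=\sqrt3\sin\pi\rho .\tag{S5}$$

Take $\nu\notin\mathbb Z$. By Eq. (S5), $T_l$ is not constant. Hence, for all $E$ outside a discrete set, $\mathcal M_l$ has an eigenvalue $e^{2\pi i\tau}$ with $3\tau\notin\mathbb Z$. The corresponding solution is a series $\sum_{t\in\tau+\mathbb Z}y_tx^t$ that converges for $|x|>1$. Its coefficients obey Eq. (S2).

For another choice $\ell'=l'/3$, multiply $y_t$ by $\Gamma(t+1-\ell')/\Gamma(t+1-\ell)$. Both recurrences come from Eq. (S1), so the result obeys Eq. (S2) for $l'$. The multiplier is finite and nonzero. By the Stirling and reflection formulas, it is bounded by a power of $|t|$ as $t\to\pm\infty$.

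The new series thus also converges for $|x|>1$, and $e^{2\pi i\tau}$ is an eigenvalue of $\mathcal M_{l'}$. Since the determinants are equal, $T_l=T_{l'}$. Continuity extends this equality to all $E$ and $\nu$, which proves (ii).

## IV. Tunnel splitting of the triplets

### A. An exact expression for the splitting

Let $k<k'$ and $\beta=\kappa'-\kappa\in\{\frac13,\frac23\}$. Let $y=x^\kappa v$ and $\tilde y=x^{\kappa'}\tilde v$ be the solutions for $E_j^{(k)}$ and $E_j^{(k')}$, with $v(0)=\tilde v(0)=1$. With $\hat p=x^\ell(x-1)^{1-\rho}e^{-\mu x}$, Eq. (S3) gives

$$\big[\hat p\,(y\tilde y'-\tilde yy')\big]'=\tfrac19\big(E_j^{(k')}-E_j^{(k)}\big)(x-1)^{-\rho}e^{-\mu x}v\tilde v .$$

Cut the plane along $(-\infty,1]$. Integrate along a contour $\mathcal C$ that starts at $0$ below the cut, goes counterclockwise around $1$, and ends at $0$ above the cut. The bracket equals $\beta e^{\mp i\pi(1-\rho)}$ at the two ends. Therefore

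$$\big(E_j^{(k')}-E_j^{(k)}\big)\,I=\frac{9\beta}{\pi}\sin\pi\rho,\qquad I=\frac1{2\pi i}\int_{\mathcal C}\frac{\hat p\,y\tilde y}{x(x-1)}\,dx .\tag{S6}$$

The oscillating factor has been separated exactly, and only $I$ needs to be estimated. Below, all estimates are uniform for $\sigma$ in a compact subset of $(0,\infty)$. We repeatedly use $\sigma=(R-1)(2R-1)$ and $\Omega^2=4R-3$.

### B. The intrawell levels

Let $\psi_m$ be the Fock amplitudes and $K_m=G\sqrt{(m+1)(m+2)(m+3)}$. Then

$$\langle H\rangle=\sum_mK_m|\psi_{m+3}-\psi_m|^2+\sum_mV_m|\psi_m|^2 ,$$

where $V_m=m(m-1-\Delta)-K_m-K_{m-3}$. With $r^2=(m+\frac12)/G^2$, we have uniformly in $m$

$$V_m=G^4\mathcal V(r)+\tfrac12G^2(\sigma-1)+O(G),\qquad \mathcal V(r)=r^4-2r^3-(\sigma-1)r^2 .$$

On $r\ge0$, the function $\mathcal V$ has a unique global minimum, $\mathcal V(R)=-R^3(R-1)$. Moreover, $\mathcal V(r)-\mathcal V(R)$ is bounded below by a positive multiple of $(r^2-R^2)^2$.

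Set $m+\frac12=G^2R^2+Gu$, subtract the constant terms, and divide by $G^2$. In each sector the quadratic form then tends to that of

$$-9R^3\partial_u^2+\frac{\Omega^2}{4R}u^2 ,$$

whose levels are $3R\Omega(j+\frac12)$.

The eigenvalues converge by the min–max principle. Sampled Hermite functions give the upper bounds. For the lower bounds, normalized states of bounded rescaled energy have bounded $\langle u^2\rangle$, and their linear interpolants are locally bounded in $H^1$. They are therefore precompact in $L^2$, and the form is lower semicontinuous along convergent subsequences. The same argument shows that the eigenvectors converge to Hermite functions, which gives the amplitude $GR/2$ quoted in the main text.

We can thus write each level $E_j^{(k)}=9\epsilon$ as

$$\epsilon=-\mu^2R^3(R-1)+\mu\Big[\frac{\sigma-1}6+R\Omega\big(J+\tfrac12\big)\Big],\qquad J=j+o(1).\tag{S7}$$

### C. The wave functions in the complex plane

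Put $Y=p^{1/2}y$ with $p=x^\ell(1-x)^{1-\rho}e^{-\mu x}$. Let $h=\frac13-\ell$, so that $\rho=\mu\sigma-h$, and let $B=4R(R-1)$. Substituting Eq. (S7) into Eq. (S3) and collecting powers of $\mu$ gives

$$Y''=\Big[\mu^2q^2+2\mu qq_1+\frac{\beta^2-1}{4x^2}+\frac{\chi(x)}x\Big]Y,\tag{S8}$$

where

$$q=\frac{(x-R)\sqrt{x+B}}{2(x-1)\sqrt x},\qquad q_1=\frac1{\sqrt{x(x+B)}}\Big[h\,\frac{x+R-3/2}{x-1}+\frac{R\Omega(J+\frac12)}{x-R}\Big].$$

The function $\chi$ is analytic and uniformly bounded on compact sets that exclude $x=1$.

The WKB approximant is $Z=q^{-1/2}e^{\mu\phi+\phi_1}$, with $\phi=\int_0^xq$ and $\phi_1=\int_0^xq_1$. Let $w=\sqrt{x/(x+B)}$. Its values at $x=1$ and $x=R$ are $w_1=2/(\Omega^2+1)$ and $w_R=1/\Omega$. The integrals are elementary:

$$\begin{aligned}2\phi&=\sqrt{x(x+B)}+\sigma\ln\frac{1+w}{1-w}+\sigma\ln\frac{w_1+w}{w_1-w},\\ \phi_1&=h\ln\frac{1+w}{1-w}-\frac h2\ln\frac{w_1+w}{w_1-w}+\big(J+\tfrac12\big)\ln\frac{w_R-w}{w_R+w}.\end{aligned}\tag{S9}$$

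At $x=R$ we have

$$\frac{1+w}{1-w}=\frac{\Omega+1}{\Omega-1},\qquad \Big|\frac{w_1+w}{w_1-w}\Big|=\Big(\frac{\Omega+1}{\Omega-1}\Big)^2 .$$

Hence $2\mu\,\mathrm{Re}\,\phi(R)=S$, and the terms proportional to $h$ cancel in $\mathrm{Re}\,\phi_1$ at this point.

The errors are controlled as follows. Suppose $Y$ and an approximant $Z$ solve equations whose potentials differ by a bounded function $\chi_1$. Then $X=Y/Z$ satisfies

$$(Z^2X')'=\chi_1Z^2X .\tag{S10}$$

If $\int^x|Z|^2|dx|=O(\mu^{-1})|Z(x)|^2$ along a path, the right-hand side contributes $O(\mu^{-1})\sup|X|$ to $X'$.

*Vicinity of the origin.* Let $Y_\pm\sim x^{(1\pm\beta)/2}$ be the two Frobenius solutions, so that $Y_-$ corresponds to $y$ and $Y_+$ to $\tilde y$. Choose a small fixed $x_*>0$ with $\phi(x_*)<S/8\mu$. On $(0,x_*]$, set $\tilde q=(q^2+2qq_1/\mu)^{1/2}$, $\xi=\int_0^x\tilde q$, and $U=\tilde q^{1/2}Y$. Since $x$ is an analytic function of $\xi^2$,

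$$U_{\xi\xi}=\big[\mu^2+(\beta^2-\tfrac14)\xi^{-2}+O(1)\big]U .$$

Apply Eq. (S10) with the approximants $\xi^{1/2}I_{\pm\beta}(\mu\xi)$, where $I_{\pm\beta}$ are modified Bessel functions. The boundary term at $\xi=0$ vanishes because $\beta<1$. The required bound holds because

$$\frac{\int_0^zz'I^2_{\pm\beta}(z')\,dz'}{zI^2_{\pm\beta}(z)}$$

is continuous on $(0,\infty)$, with limits $0$ and $\frac12$ at the two ends. The Bessel approximation therefore has relative error $O(\mu^{-1})$.

Using the small- and large-argument forms of $I_{\pm\beta}$, we find at $x_*$

$$Y_\pm=C_\pm Z\,[1+O(\mu^{-1})],\qquad C_\pm=\frac{\Gamma(1\pm\beta)(\mu q_0)^{\mp\beta}}{\sqrt{4\pi\mu}},\tag{S11}$$

where $q_0=R\sqrt B/2$. Also $X'/X=O(1)$ at $x_*$. Since $\sin\pi\beta=\sqrt3/2$, the product of the constants is $C_+C_-=\beta/(2\sqrt3\,\mu)$.

*Continuation to the well.* The function $\phi$ is a Schwarz–Christoffel map. By Eq. (S9), it maps the upper half-plane onto

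$$\{\mathrm{Re}\,\phi>0,\ \mathrm{Im}\,\phi>0\}\cup\{\mathrm{Im}\,\phi>\pi\sigma\},$$

slit along the horizontal ray that runs to the right from $\phi(R)=S/2\mu+i\pi\sigma/2$. The two banks of the slit are the images of $(1,R)$ and $(R,\infty)$.

Take a small fixed $r_0$. The image of the upper semicircle $|x-R|=r_0$ surrounds the tip of the slit. Each of its points can be reached from $\phi(x_*)$ by a polygonal path that avoids the slit and along which $\mathrm{Re}\,\phi$ grows at a rate bounded below.

On such paths $|Z|$ grows exponentially. In Eq. (S10), both the initial derivative and the right-hand side then change $X$ by a relative amount $O(\mu^{-1})$. Equation (S11) therefore holds on the whole closed semicircle, with $X'/X=O(1)$.

We choose the upper half of $\mathcal C$ as the preimage of the polygon with vertices

$$0,\qquad \phi(x_*),\qquad S/4\mu+i\pi\sigma/2,\qquad \phi(R),$$

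and the lower half as its mirror image. The same estimates apply along this path. The part of $\mathcal C$ outside the disk $|x-R|\le r_0$ thus contributes to $I$ an amount exponentially smaller than $e^S$.

### D. The wave functions near the well

By Eq. (S9), the function $Z/p^{1/2}$ is analytic at $x=1$, is real on $(0,R)$, and behaves as $(R-x)^J$ near $R$. The exact solution $y$ is real at both ends of the semicircle. Equation (S11) then forces $\sin\pi J=O(\mu^{-1})$, so that $J=j+O(\mu^{-1})$. From now on we set $J=j$ and absorb the difference into $\chi$.

Now $Z/p^{1/2}$ is single-valued near $R$. By complex conjugation, Eq. (S11) holds on the full circle. Put $s=x-R$ and $b=q'(R)=\Omega/[2(R-1)]$. From Eq. (S9),

$$|Z|^2\simeq\frac{e^S}{b}\Big(\frac{R-1}{R\Omega^2}\Big)^{2j+1}|s|^{2j}\qquad(s\to0).$$

Inside the disk we may therefore write

$$\hat p\,y\tilde y=\frac{C_+C_-\,e^S}{b}\Big(\frac{R-1}{R\Omega^2}\Big)^{2j+1}e^{2\mu[\phi(x)-\phi(R)]}F_+(s)F_-(s).\tag{S12}$$

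Here $F_\pm\propto Y_\pm e^{-\mu\phi}$ is analytic in the disk. On the circle it equals a $\mu$-independent analytic function $s^j+O(s^{j+1})$, times $1+O(\mu^{-1})$. The constant in Eq. (S12) is positive because $\hat p>0$ and $Z/p^{1/2}$ is real for $x>1$.

Write either function as $F=\sum_iF_is^i$. Cauchy's formula gives $F_i=O(r_0^{-i})$ and $F_j=1+O(\mu^{-1})$. From Eq. (S8),

$$F''+2\mu qF'+\mu(q'-2qq_1)F=O(1)F ,$$

where $q'-2qq_1=-2bj+O(s)$. With $M_i=\max_{i'\le i}|F_{i'}|$ and $M_{-1}=0$, the coefficient of $s^i$ gives

$$(i+1)(i+2)F_{i+2}-2b\mu(j-i)F_i=O(1)F_i+O(\mu)M_{i-1}.\tag{S13}$$

Induction on $i<j$ yields $M_i=O(\mu^{-1})M_{i+2}$, and hence $M_i=O(\mu^{-\lceil(j-i)/2\rceil})$.

For even $j-i$, the right-hand side of Eq. (S13) is then of relative order $\mu^{-1}$. What remains is the recurrence for the coefficients of a Hermite polynomial. With $s=i\zeta/\sqrt{2b\mu}$,

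$$F=\Big(\frac{i}{\sqrt{2b\mu}}\Big)^{j}\Big[\mathrm{He}_j(\zeta)+\frac{\Pi(\zeta)}{\sqrt\mu}+O\Big(\frac{(1+|\zeta|)^{j+2}}\mu\Big)\Big],\tag{S14}$$

uniformly for $|s|\le r_0/2$. Here $\mathrm{He}_j$ is the monic Hermite polynomial. The polynomial $\Pi$ has bounded coefficients and the parity opposite to that of $j$.

### E. The amplitude of the splitting

The contour $\mathcal C$ passes upward through $R$ along the line of steepest descent, and $2\mu[\phi(x)-\phi(R)]=-\zeta^2/2+O(\zeta^3/\sqrt\mu)$. Insert Eqs. (S12) and (S14) into Eq. (S6) and apply Laplace's method. The terms of relative order $\mu^{-1/2}$ are odd in $\zeta$ and integrate to zero. Using $\int\mathrm{He}_j^2\,e^{-\zeta^2/2}d\zeta=\sqrt{2\pi}\,j!$, we obtain

$$I=\frac{(-1)^j\,\beta\,j!\,e^S}{\sqrt{6\pi}\,\mu R\Omega\,\Lambda^{j+1/2}}\,\big[1+O(\mu^{-1})\big].$$

Since $\omega=9\mu R\Omega$, Eq. (S6) becomes Eq. (5).

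### F. The phase of the splitting

We first bound $T(E)$ for complex $E$ in the disk $|E-\bar E_j|\le1$. Such a shift of the energy changes only $\chi$. Equation (S11) therefore still holds at $x=R-r_0$, for continuation through either half-plane.

Denote these two continuations of the Frobenius solutions by $y^\uparrow,\tilde y^\uparrow$ and $y^\downarrow,\tilde y^\downarrow$. The monodromy sends $y^\uparrow$ to $e^{2\pi i\kappa}y^\downarrow$ and $\tilde y^\uparrow$ to $e^{2\pi i\kappa'}\tilde y^\downarrow$. In terms of Wronskians,

$$\mathrm{tr}\,\mathcal M_l=\frac{e^{2\pi i\kappa}W(y^\downarrow,\tilde y^\uparrow)+e^{2\pi i\kappa'}W(y^\uparrow,\tilde y^\downarrow)}{W(y^\uparrow,\tilde y^\uparrow)} .$$

After multiplication by $|p|$, the denominator has modulus $\beta$. By Eq. (S11), the numerator is then $O(e^{2\mu\,\mathrm{Re}\,\phi(R-r_0)})$, and the exponent equals $S+O(\mu r_0^2)$.

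Choosing $r_0$ small gives $T=O(e^{(1+\eta/2)S})$. By Cauchy's estimate, $T''$ obeys the same bound for $|E-\bar E_j|\le\frac12$.

By Eq. (5), the three levels lie within $O(A_j)$ of $\bar E_j$. Expanding Eq. (3) about $\bar E_j$ gives

$$\cos\Phi_k=T(\bar E_j)+T'(\bar E_j)\big(E_j^{(k)}-\bar E_j\big)+O(e^{-(1-\eta)S}).$$

Summing over $k$ shows that $T(\bar E_j)=O(e^{-(1-\eta)S})$. On the other hand, Eqs. (5) and (S5) give

$$E_j^{(k)}-\bar E_j=(-1)^{j+1}A_j\big[\cos\Phi_k+O(\mu^{-1})\big].$$

Since $\sum_k\cos^2\Phi_k=3/2$, comparing the two expressions yields

$$\tilde A_j\equiv\frac{(-1)^{j+1}}{\mathrm{Re}\,T'(\bar E_j)}=A_j\big[1+O(\mu^{-1})\big].$$

The real part of the expansion is then Eq. (6). This completes the proof of (iii).

## V. The four-photon drive

For $0<G<1/2$ the drive has relative bound $2G<1$, so the Hamiltonian is again self-adjoint with a discrete spectrum. Let $(k,k',l,l')$ be a permutation of $(0,1,2,3)$, and let $\kappa,\kappa',\ell,\ell'$ be these labels divided by 4. Put $t=m/4$, $d=(1+\Delta)/4$, $\epsilon=E/16$, and

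$$c_m=\frac{16^{-t}\,y_t}{\Gamma(t+1-\ell)\,\Gamma(t+1-\ell')}.$$

With $\vartheta=x\partial_x$, the generating function obeys

$$\Big[\frac Gx(\vartheta-\kappa)(\vartheta-\kappa')+Gx(\vartheta+1-\ell)(\vartheta+1-\ell')-\vartheta^2+d\,\vartheta+\epsilon\Big]y=0 .$$

The nonzero finite singular points are $x_\pm=(1\pm D)/2G$, where $D=\sqrt{1-4G^2}$ and $x_+x_-=1$.

Now $m!|c_m|^2/|y_t|^2$ is of power-law size, and Poincaré's theorem gives $y_{t+1}/y_t\to x_\pm$. A state is therefore normalizable exactly when $y$ is analytic at $x_-$. The exponents at $x_-$ are $0$ and $\rho_4$, with $\rho_4$ given by Eq. (7). As in Sec. II, a common level of the sectors $k$ and $k'$ requires $\rho_4$ to be a positive integer.

When it is, the expansion of $x^{-\kappa}y$ about $x_-$ gives a tridiagonal eigenvalue problem of size $\rho_4$. The products of its opposite off-diagonal elements are

$$GDx_-(i+1)(\rho_4-1-i)(i+1+\kappa-\ell)(i+1+\kappa-\ell')>0 .$$

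It therefore has $\rho_4$ distinct real eigenvalues, and the two sectors share exactly $\rho_4$ levels.
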